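\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lem}[thm]{\indent\sc Lemma}
\newtheorem{prop}[thm]{\indent\sc Proposition}
\newtheorem{cor}[thm]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\indent\sc Definition}
\newtheorem{exa}[thm]{\indent\sc Example}
\newtheorem{rem}[thm]{\indent\sc Remark}
\newtheorem{prob}[thm]{\indent\sc Problem}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

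\begin{document}

\title[Coherence with unbounded negative curvature]
{Coherence of $L^2$ sheaves of vector bundles with unbounded negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider singular Hermitian metrics on vector bundles whose curvature is not locally bounded below.
First, we prove that Iwai's coherence theorem for the sheaf of square integrable sections remains true when the constant lower bound for the Nakano curvature is replaced by $-f$. Here $f$ may be any exponentially integrable function, or more generally any function in an Orlicz class satisfying Osgood's condition.
Second, we show that Osgood's condition is necessary.
Third, if only the Griffiths curvature is bounded below by $-f$, we prove that the sheaf of $L^{2+\epsilon}$ sections is coherent, with no smoothness assumption on the metric.
Finally, we extend theorems of Nadel, Siu and Guan--Zhou to the corresponding class of weights, which need not be quasi-plurisubharmonic.
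\end{abstract}

\maketitle

\section{Introduction}

This paper asks how negative the curvature of a singular Hermitian metric may be if its sheaf of square integrable sections is to remain coherent.
We begin with the background.
Singular Hermitian metrics on vector bundles were introduced by de Cataldo \cite{Cat} and, in the form used here, by Berndtsson and P\u{a}un \cite{BP}.
To such a metric $h$ on a holomorphic vector bundle $E$ over a complex manifold $X$ one attaches the sheaf
$$
E(h)_x=\{s\in\cO(E)_x : |s|_h^2\in L^1_{\loc}\}.
$$
For a line bundle with a plurisubharmonic (psh) weight this is the multiplier ideal sheaf, which is coherent by Nadel's theorem \cite{Nad}.

In higher rank, de Cataldo proved coherence for increasing limits of smooth metrics with Nakano curvature bounded below.
Iwai \cite[Theorem 1.2]{Iwa} proved it when $h$ is smooth outside an analytic set $Z$, is positively curved up to a continuous factor, and satisfies $\sqrt{-1}\Theta_{E,h}\ge C\omega\otimes\Id_E$ on $X\setminus Z$ in the sense of Nakano, with $C$ a real constant.
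The smoothness assumption was later replaced by $L^2$ estimates or by approximation \cite{HI,Ina1,IM}, and the theory was extended to complex spaces \cite{Wat}.
Inayama conjectured that Griffiths semipositivity suffices. He proved this when $\det h$ has isolated singularities \cite{Ina2}, and Zou proved it when $\det h$ has analytic singularities \cite{Zou}.
Wu \cite{Wu} treats metrics that are comparable, on a modification, to finite sums of terms with psh weights.

In these results the curvature is locally bounded below, or the metric is built from psh weights. This is what makes H\"ormander's estimate available. To our knowledge the following problem has not been studied, even for line bundles.

\begin{prob}\label{prob}
For which unbounded functions $f\ge0$ does the curvature bound $\sqrt{-1}\Theta_{E,h}\ge-f\omega\otimes\Id_E$ imply that $E(h)$ is coherent?
\end{prob}

The answer is given by Osgood's condition.

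\begin{dfn}
A \emph{gauge} is a function $\rho\colon[1,\infty)\to[1,\infty)$ such that $\rho(t)/t$ is nondecreasing and $\rho(t)=O(t^2)$. It is an \emph{Osgood gauge} if
$$
\int_1^\infty\frac{dt}{\rho(t)}=\infty.
$$
A measurable function $f\ge0$ is an \emph{Osgood function} if locally $f\le\rho(u)$, where $\rho$ is an Osgood gauge, $u\ge1$, and $e^{cu}$ is integrable for some $c>0$.
\end{dfn}

For example, $f$ is an Osgood function if $e^{cf}$ or $e^{cf/\log(e+f)}$ is locally integrable. So is $\rho(1+\log^+(1/\dist(\cdot,Z)))$, for an Osgood gauge $\rho$ and a proper analytic subset $Z$.

\begin{thm}\label{main}
Let $(X,\omega)$ be a Hermitian manifold and let $(E,h)$ be a holomorphic vector bundle on $X$ with a singular Hermitian metric. Suppose that the following hold.
\begin{enumerate}
\item The metric $h$ is smooth outside a proper analytic subset $Z$.
\item Near each point of $Z$ we have $h\ge\dist(\cdot,Z)^Nh_0$ for some $N\geq0$ and some smooth metric $h_0$.
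\item We have $\sqrt{-1}\Theta_{E,h}\ge-f\omega\otimes\Id_E$ on $X\setminus Z$ in the sense of Nakano, where $f$ is an Osgood function on $X$.
\end{enumerate}
Then $E(h)$ is coherent.
\end{thm}

Iwai's theorem is the case in which $f$ is constant, because his positivity assumption implies (2) with $N=0$ \cite[Lemma 2.3]{Iwa}. The condition on the gauge cannot be weakened.

\begin{thm}\label{sharp}
Let $\rho$ be a gauge with $\int_1^\infty dt/\rho(t)<\infty$. Then there is a metric $h$ on the trivial line bundle $E$ over a bidisc with the following properties. It satisfies {\rm(1)} and {\rm(2)} with $Z=\{w=0\}$ and $N=0$, its curvature is at least $-\rho(1+\log(1/|w|))\,\omega$, and $E(h)$ is not coherent.
\end{thm}

Thus, with $t=\log(1/\dist(\cdot,Z))$, the curvature may be as negative as $-t\log t$, but not as negative as $-t(\log t)^{1+\epsilon}$.

We deduce Theorem \ref{main} from a statement about arbitrary singular metrics. Put
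$$
E_+(h)_x=\{s\in\cO(E)_x : |s|_h^2\in L^q_{\loc}\text{ for some }q>1\}.
$$
Lower bounds for the Griffiths curvature of a singular metric are defined in Section 2.

\begin{thm}\label{general}
Let $h$ be a singular Hermitian metric on $E$ with Griffiths curvature at least $-f\omega$, where $f$ is an Osgood function. Then $E_+(h)$ is coherent. Moreover $E(h)=E_+(h)$ if $E$ has rank one, or if the following condition holds.
\begin{enumerate}
\item[(N)] Each point has a neighborhood $U$ with a proper analytic subset $Z$, and there are smooth metrics $h_1\le h_2\le\cdots$ on $U\setminus Z$ converging to $h$ almost everywhere, such that:
\begin{itemize}
\item $h_1$ is bounded below by a smooth metric on $U$;
\item $\sqrt{-1}\Theta_{E,h_\nu}\ge-f_\nu\omega\otimes\Id_E$ in the sense of Nakano, where the sequence $f_\nu\geq0$ is bounded in $L^p(U)$ for every $p<\infty$.
\end{itemize}
\end{enumerate}
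\end{thm}

We call a locally integrable function $\varphi$ \emph{Osgood-psh} if $\ddb\varphi\ge-f\omega$ for an Osgood function $f$. As an application, the theorems of Nadel \cite{Nad}, Guan--Zhou \cite{GZ1} and Siu \cite{Siu} extend to these weights.

\begin{cor}\label{scalar}
Let $\varphi$ be Osgood-psh. Then the multiplier ideal sheaf $\mathcal I(\varphi)$ is coherent, $\mathcal I(\varphi)=\bigcup_{\epsilon>0}\mathcal I((1+\epsilon)\varphi)$, and the upper level sets of the Lelong numbers of $\varphi$ are analytic.
\end{cor}

The main step is an analogue of Demailly's approximation theorem \cite{Dem92} for Osgood-psh functions. We do not construct holomorphic functions directly. Instead we work on shrinking tubes around the totally real set $\{\zeta=\bar z\}\subset\C^{2n}$. On such a tube the strictly psh function $|\zeta-\bar z|^2$ is small, so the negative curvature can be absorbed at little cost. In the limit we obtain smooth functions in a Denjoy--Carleman class, and Osgood's condition makes this class quasianalytic. We then prove that a family of quasianalytic functions which is stable under $\db$ has the same singularities as a holomorphic ideal.

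The construction on tubes combines Kiselman's minimum principle \cite{Kis} with the convexity of dual norms, in the way the latter is used by Berndtsson and Lempert \cite{BL}. Describing Denjoy--Carleman classes through shrinking complex neighborhoods is a classical idea; see \cite{Dyn}.

The paper is arranged as follows.
Section 2 collects the facts we use.
Section 3 treats $\db$-stable families of quasianalytic functions.
Section 4 proves the approximation theorem.
Section 5 proves that $E_+(h)$ is coherent.
Section 6 completes the proofs of Theorems \ref{general} and \ref{main}.
Section 7 contains the proofs of Corollary \ref{scalar} and Theorem \ref{sharp}, and a remaining question.

\section{Preliminary}

In local coordinates we write $\beta=\ddb|z|^2$. Integrals are taken with respect to Lebesgue measure unless stated otherwise. The letters $C$ and $c$ denote positive constants that may change from line to line.

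\subsection{Osgood-psh functions and singular metrics}

If $\rho$ is an Osgood gauge and $C\ge1$, then $C\rho(Ct)$ is again an Osgood gauge. Hence locally we may assume that $\omega=\beta$, that $f\le\rho(u)$, and that $e^u$ is integrable. In particular $f\in L^p_{\loc}$ for all $p<\infty$. The pull-back of $f$ by a modification is an Osgood function, by H\"older's inequality and the integrability of small negative powers of the Jacobian.

An Osgood-psh function becomes subharmonic after adding a Newton potential, which is continuous. So it has a canonical upper semicontinuous representative, which we always use. Its supremum over an open set equals its essential supremum.

\begin{lem}\label{remove}
Let $f$ be an Osgood function on $X$ and let $Z$ be a proper analytic subset. Suppose that $\varphi\in L^1_{\loc}(X\setminus Z)$ is locally bounded above on $X$ and satisfies $\ddb\varphi\ge-f\omega$ on $X\setminus Z$. Then $\varphi\in L^1_{\loc}(X)$, and the inequality holds on $X$. In particular, Osgood-psh functions pull back to Osgood-psh functions under modifications.
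\end{lem}

\begin{proof}
Take the trace with respect to a constant positive Hermitian form. In suitable linear coordinates this gives $\Delta\varphi\ge-f'$, with $f'\in L^p_{\loc}$ for all $p$. After adding a continuous potential of $f'$, we can apply the extension theorem for subharmonic functions across closed polar sets. Since the Hermitian form is arbitrary, the lemma follows.
\end{proof}

The next lemma is the usual regularization of Kiselman and Demailly.

\begin{lem}\label{reg}
Let $\varphi$ be Osgood-psh near $0\in\C^n$. After rescaling $z$ and subtracting a constant from $\varphi$, there are an Osgood gauge $\rho$ and a smooth function $\Phi(z,t)\le0$ on $\{|z|<2,\ t>-1/2\}$ with the following properties.
\begin{enumerate}
\item For each $T\ge1$, the function $\Phi(z,\re\tau)+\rho(T)|z|^2$ is psh on $\{\re\tau<T\}$.
\item $\Phi(z,t)$ decreases to $\varphi(z)$ as $t\to\infty$.
\item $\int_{|z|<1}(\Phi(z,t)-\varphi(z))\le Ce^{-t}$.
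\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\varphi$ is bounded above on $\{|z|<4\}$, and that there $\ddb\varphi\ge-\rho_0(u)\beta$ with $e^u$ integrable. Let $\chi$ be a radial mollifier supported in the unit ball. Put
$$
\Phi(z,t)=\int\varphi(z+e^{-t}y)\chi(y)\,dy+C_0e^{-t},
$$
and let $t'=\max(t,1)$. Where $u>4nt'$ we have $\rho_0(u)\le Ce^{u-2nt'}$. Hence the corresponding average of $\rho_0(u)$ is at most $\rho_0(4nt')+C$. This is at most $\rho(t')/2$ for a suitable Osgood gauge $\rho$.

We may replace $e^{-t}$ by $e^{-\tau}$ in the integral. Its Levi form is therefore at least $-\rho(t')(|dz|^2+e^{-2t}|d\tau|^2)$. For large $C_0$, the term $C_0e^{-t}$ absorbs the second summand. This proves (1). In particular $\Phi$ is convex in $t$. It is also bounded above, so it is nonincreasing, and (2) follows. For (3), integrate $\Phi-\varphi\ge0$ against a cut-off function and move the convolution onto the cut-off function.
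\end{proof}

A singular Hermitian metric on $E$ is a measurable Hermitian metric $h$ with $0<\det h<\infty$ almost everywhere.

\begin{dfn}
The metric $h$ has \emph{Griffiths curvature at least $-f\omega$} if, for every nonzero local holomorphic section $\xi$ of $E^*$, the function $\log|\xi|^2_{h^*}$ is locally integrable and satisfies $\ddb\log|\xi|^2_{h^*}\ge-f\omega$.
\end{dfn}

For $f=0$ this says that $h$ is positively curved, up to a set of measure zero. Let $r$ be the rank of $E$. Trivialize $E$ over a ball $U$ and write $G=h^*$. If $f$ is an Osgood function, then $G$ is locally bounded.

\begin{lem}\label{wedge}
Suppose that $h$ has Griffiths curvature at least $-f\beta$, with $f$ an Osgood function. Let $U'$ be a ball in some $\C^m$, and let $v\colon U\times U'\to\Lambda^k\C^r$ be a nonzero holomorphic map. Then $\log|v(z,z')|^2_{\Lambda^kG(z)}$ is Osgood-psh.
\end{lem}

\begin{proof}
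Mollifying $\log|\xi|_G^2$ shows that $\ddb|\xi|^2_G\ge-f|\xi|_G^2\beta$ for every holomorphic $\xi$. The same inequality holds for $G^\delta=G+\delta\,\Id$. Convolving it gives
$$
\ddb|\xi|^2_{G^\delta*\chi_\epsilon}\ge-f_\epsilon|\xi|^2_{G^\delta*\chi_\epsilon}\beta,
$$
where $f_\epsilon$ is the largest eigenvalue of $(fG^\delta)*\chi_\epsilon$ relative to $G^\delta*\chi_\epsilon$. We have
$$
|f_\epsilon(z)-f(z)|\le C\delta^{-1}\int|f(z-y)-f(z)|\chi_\epsilon(y)\,dy,
$$
so $f_\epsilon\to f$ in $L^1_{\loc}$.

Test the inequality with sections whose covariant derivative vanishes at a given point. This shows that the smooth metric $G^\delta*\chi_\epsilon$ has Griffiths curvature at most $f_\epsilon\beta$. Its $k$-th exterior power then has Griffiths curvature at most $kf_\epsilon\beta$. So the Levi form of $\log|v|^2$ for this metric is at least $-kf_\epsilon\beta$.

Let $\epsilon\to0$, and then $\delta\downarrow0$. The second limit is decreasing and is finite almost everywhere. The functions are subharmonic up to a fixed continuous term, so this limit holds in $L^1_{\loc}$.
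\end{proof}

Let $G^\sharp$ be the metric $\Lambda^{r-1}G$ on $\Lambda^{r-1}E^*\cong E$. As in \cite{Ina2}, Cramer's rule gives
\begin{equation}\label{cramer}
|s|_h^2=e^{\psi_s-\varphi},\qquad\psi_s=\log|s|^2_{G^\sharp},\qquad\varphi=\log\det G.
\end{equation}
By Lemma \ref{wedge}, both $\varphi$ and $\psi_s$ are Osgood-psh when $s\ne0$.

\subsection{$L^2$ theory}

We use the following three results.

\begin{enumerate}
\item[(L1)] \cite{OT} Let $\Omega$ be a bounded pseudoconvex domain, let $\Psi$ be psh on $\Omega$, and let $x\in\Omega$ with $\Psi(x)>-\infty$. There is a holomorphic function $H$ with $H(x)=1$ and $\int_\Omega|H|^2e^{-\Psi}\le Ce^{-\Psi(x)}$. The constant $C$ depends only on the dimension and the diameter.
\item[(L2)] \cite{Kis} Let $\Psi(x,\tau)$ be psh on a pseudoconvex domain with connected $\tau$-fibers. If the function and the domain are independent of $\operatorname{Im}\tau$, then $\inf_\tau\Psi(x,\tau)$ is psh.
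\item[(L3)] \cite[Theorem 1.1]{Ber} Let $\Omega$ be a bounded pseudoconvex domain, let $S\subset\C$ be open, and let $\Psi(\sigma,x)$ be continuous and psh near $S\times\overline\Omega$. Let $\ell\ne0$ be a continuous linear form on the Bergman space of $\Omega$. Then the logarithm of the norm of $\ell$, dual to $(\int_\Omega|H|^2e^{-\Psi(\sigma,\cdot)})^{1/2}$, is subharmonic in $\sigma$.
\end{enumerate}
The continuous case of (L3) follows from the smooth case by convolution.

\subsection{Quasianalytic classes}

Let $1=M_0\le M_1\le\cdots$ be a logarithmically convex sequence such that
\begin{equation}\label{DC}
\sum_{m\ge1}\frac{M_{m-1}}{mM_m}=\infty,\qquad\sup_m\Bigl(\frac{M_m}{M_{m-1}}\Bigr)^{1/m}<\infty.
\end{equation}
Let $\cQ$ be the class of smooth functions that satisfy $|\partial^\alpha F|\le C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|}$ on each compact set. This class contains the real analytic functions. It is closed under products, differentiation, composition and taking implicit functions. A function of class $\cQ$ on a connected manifold vanishes identically if its Taylor series at one point vanishes. See \cite[Sections 2--4]{BM} for these facts. We also need the following.

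\begin{enumerate}
\item[(Q1)] \cite[Theorem 6.1]{BM} A decreasing sequence of zero sets of functions of class $\cQ$ becomes stationary near any compact set. In particular, near a compact set, the common zero set of any family is that of a finite subfamily.
\item[(Q2)] \cite[Section 5]{BM} Let $F\not\equiv0$ be real and of class $\cQ$ near $x$. There is a proper surjective $\cQ$-map $\sigma$ from a $\cQ$-manifold onto a neighborhood of $x$ such that $F\circ\sigma$ is locally a monomial times a nonvanishing function.
\item[(Q3)] \cite{RSW} The restrictions of functions of class $\cQ$ to compact cubes generate an o-minimal structure. In particular, a bounded submanifold that is definable in this structure has finite volume.
\end{enumerate}

\section{$\db$-stable families of quasianalytic functions}

Let $B\subset\C^n$ be a ball. We call a family $\cF\subset\cQ(B)$ of complex valued functions \emph{$\db$-stable} if it is stable under every $\partial/\partial\bar z_j$.

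\begin{thm}\label{stable}
Let $\cF$ be a $\db$-stable family that contains a nonzero function, and let $x\in B$. There are a neighborhood $U$ of $x$, a holomorphic map $g=(g_1,\dots,g_l)$ on $U$, functions $F_1,\dots,F_m\in\cF$, a compact set $K\subset B$ and constants $C,N$ such that, on $U$,
$$
|g|\le C\sum_i|F_i|\qquad\text{and}\qquad|F|\le C\|F\|_{C^N(K)}|g|\quad\text{for all }F\in\cF.
$$
\end{thm}

We first prove two lemmas.

\begin{lem}\label{compare}
Let $G=(G_1,\dots,G_l)\not\equiv0$ be of class $\cQ$ on $B$, and let $x\in B$. There are a neighborhood $U$ of $x$, a compact set $K\subset B$ and constants $C,N$ such that the following hold for every $F\in\cQ(B)$.
\begin{enumerate}
\item If the Taylor series of $F$ at $x$ lies in the ideal generated by those of the $G_j$, then $|F|\le C\|F\|_{C^N(K)}|G|$ on $U$.
\item If $F$ vanishes on $\{G=0\}$ near $x$, then $|F|^N=O(|G|)$ near $x$.
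\end{enumerate}
\end{lem}

\begin{proof}
Apply (Q2) to $|G|^2$. Cover $\sigma^{-1}(x)$ by finitely many relatively compact coordinate cubes, centered at points of $\sigma^{-1}(x)$, on each of which $|G\circ\sigma|$ is comparable to a monomial $|y^\alpha|$. Then the Taylor series of each $G_j\circ\sigma$ at the center is divisible by $y^\alpha$.

In case (1) the same is true for $F\circ\sigma$. By quasianalyticity, $\partial_{y_i}^k(F\circ\sigma)$ vanishes on the whole hyperplane $\{y_i=0\}$ of the cube for $k<\alpha_i$. Taylor's formula gives $|F\circ\sigma|\le C\|F\|_{C^N(K)}|y^\alpha|$. In case (2), $F\circ\sigma$ vanishes on $\{y_i=0\}$ whenever $\alpha_i>0$, so $(F\circ\sigma)^N=O(|y^\alpha|)$. We conclude because $\sigma$ is proper and surjective.
\end{proof}

\begin{lem}\label{zeroset}
The common zero set of a $\db$-stable family is complex analytic.
\end{lem}

\begin{proof}
Fix a ball $B_1\Subset B$, and suppose that the assertion fails in $B_1$. By (Q1) there is a minimal non-analytic set $A$ among the zero sets in $B_1$ of $\db$-stable families in $\cQ(B)$. Let $\cF$ consist of all $F\in\cQ(B)$ such that every $\db^\gamma F$ vanishes on $A$. This is a $\db$-stable ideal, and its zero set in $B_1$ is $A$.

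Let $d$ be the largest rank of $\{\partial F(x):F\in\cF\}$ for $x\in A$. The minors of a given size of the matrices $(\partial F_i/\partial z_j)$, with $F_i\in\cF$, span a $\db$-stable family. So the minors of size $d+1$ belong to $\cF$. By minimality, the set $A_1\subsetneq A$ on which all minors of size $d$ vanish is analytic. (It is empty if $d=0$.)

Let $x\in A\setminus A_1$. We may assume that $\det(\partial F_i/\partial z_j)_{i,j\le d}\ne0$ at $x$, with $F_1,\dots,F_d\in\cF$. Since $\db F_i(x)=0$, the set $S=\{F_1=\dots=F_d=0\}$ is a $\cQ$-submanifold of real codimension $2d$ near $x$. For $j>d$ put
$$
L_jF=\det\frac{\partial(F_1,\dots,F_d,F)}{\partial(z_1,\dots,z_d,z_j)}.
$$
The vector fields $L_j$ preserve $\cF$ and annihilate $F_1,\dots,F_d$. Any complex vector field tangent to $S$ can be written near $x$ as
$$
V=\sum_{j>d}a_jL_j+\sum_jb_j\frac{\partial}{\partial\bar z_j}+\sum_{i\le d}e_i\frac{\partial}{\partial z_i}.
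$$
Let $\mathcal J\subset C^\infty(S)$ be the ideal generated by $\cF|_S$. The equations $VF_1=\dots=VF_d=0$ show that $e_i\in\mathcal J$. Hence $V\mathcal J\subset\mathcal J$. All elements of $\mathcal J$ vanish at $x$, so they are flat at $x$. By quasianalyticity $\cF|_S=0$, that is, $A=S$ near $x$.

The tangent spaces of $S$ are complex, because $\db F_i=0$ on $A$. Thus $A\setminus A_1$ is a closed complex submanifold of $B_1\setminus A_1$ of codimension $d$. It has finite volume by (Q1) and (Q3). By Bishop's extension theorem \cite{Bis}, its closure in $B_1$ is analytic. Then $A$ is analytic, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $x=0$, $\cO=\C\{z\}$ and $\widehat\cO=\C[[z]]$. For a smooth function $F$, let $F^\natural\in\widehat\cO$ be the part of its Taylor series that does not involve $\bar z$. Let $J\subset\widehat\cO$ be the ideal generated by all $F^\natural$ with $F\in\cF$.

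Step 1. Reduction to the convergence of $J$.

The Taylor series of $F\in\cF$ is $\sum_\gamma(\db^\gamma F)^\natural\bar z^\gamma/\gamma!$. So it lies in $J\,\C[[z,\bar z]]$, and it is congruent to $F^\natural$ modulo $(\bar z)J\,\C[[z,\bar z]]$. Choose $F_1,\dots,F_m\in\cF$ such that the $F_i^\natural$ generate $J$. By Nakayama's lemma, the Taylor series of the $F_i$ generate $J\,\C[[z,\bar z]]$. If $J$ is generated by convergent series $g_1,\dots,g_l$, the theorem follows from two applications of Lemma \ref{compare}(1). It remains to find such generators.

Step 2. An ideal $I\subset\cO$ with $J\subset I\widehat\cO$.

Fix $N$ and put $P=\C[y_1,\dots,y_n]/(y)^{N+1}$. For a function or a series $a$, put
$$
ja=\sum_{|\alpha|\le N}\partial_z^\alpha a\,\frac{y^\alpha}{\alpha!}.
$$
By Lemma \ref{zeroset}, the set
$$
Y=\{(z,\xi)\in B\times P^*:\xi(y^\gamma jF(z))=0\text{ for all }F\in\cF\text{ and all }\gamma\}
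$$
is analytic. It is linear in $\xi$, and it is stable under the transposes of the multiplications by the $y_i$. Hence the elements $b\in\cO\otimes P$ for which $\xi(b(z))$ vanishes on $Y$ near the origin form an ideal $\mathfrak k$.

The map $j\colon\cO\to\cO\otimes P$, $a(z)\mapsto a(z+y)$, is a finite ring homomorphism. Put $I=j^{-1}(\mathfrak k)$. Since completion is exact, $I\widehat\cO=j^{-1}(\widehat{\mathfrak k})$.

We use two standard facts. A formal series lies in the radical of an ideal if it vanishes on all formal arcs in the zero set of that ideal. For an analytic germ, convergent arcs suffice by Artin approximation, and the completion of the ideal of the germ is radical.

Let $F\in\cF$. The function $\xi(jF(z))$ vanishes on $Y$, so $\xi(jF^\natural)$ vanishes on every holomorphic arc in $Y$ through the origin. It therefore lies in the completed ideal of $Y$. That ideal is homogeneous in $\xi$ and has no part of degree zero. Taking the part of degree one gives $jF^\natural\in\widehat{\mathfrak k}$. Thus $J\subset I\widehat\cO$.

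Step 3. We show that $I\subset J$ when $N$ is large.

Let $a\in I$. Let $\mathfrak b\subset\C[[z,\xi]]$ be generated by the series $\xi(y^\gamma jF^\natural)$ with $F\in\cF$. By (Q1) and Lemma \ref{compare}(2), we have $|\xi(ja)|^L=O(|G|)$ for some $L$, where $G$ consists of finitely many of the functions defining $Y$. As in Step 1, the Taylor series of these functions lie in the ideal generated by $\mathfrak b$.

Take a formal arc in the zero set of $\mathfrak b$ and truncate it at order $M$. Along the truncated arc we have $G=O(|t|^M)$, so $\xi(ja)=O(|t|^{M/L})$. Letting $M\to\infty$, we see that $\xi(ja)$ vanishes on the formal arc. Hence a power of $\xi(ja)$ lies in $\mathfrak b$. By homogeneity, this relation holds in the polynomial ring $\widehat\cO[\xi]$.

Let $\mathfrak q$ be a $\fp$-primary component of $J$, and let $\kappa$ be the residue field of $\widehat\cO_\fp$. Substituting $\xi\in\kappa\otimes P^*$ in the relation just found shows that
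\begin{equation}\label{jet}
ja\in j(J)\,(\kappa\otimes P).
\end{equation}
We finish in the spirit of Eisenbud and Hochster \cite{EH}. Taylor expansion defines a local homomorphism $\tau\colon\widehat\cO_\fp\to\kappa[[y]]$. By the Jacobian criterion in characteristic zero, $\tau$ maps a regular system of parameters to part of one. So $\tau$ is faithfully flat.

The ideals $\tau^{-1}(\tau(\mathfrak q)\kappa[[y]]+(y)^{N+1})$ decrease with $N$. By Krull's theorem and faithful flatness, their intersection is $\mathfrak q\widehat\cO_\fp$. This ideal has finite colength, so they are equal to it for large $N$. For such $N$, \eqref{jet} gives $a\in\mathfrak q$. Since $J$ has finitely many primary components, $J=I\widehat\cO$ for large $N$.
\end{proof}

\section{Approximation by analytic singularities}

For a coherent ideal $\fa$ with local generators $g_1,\dots,g_l$, we write $|\fa|^2=\sum|g_j|^2$. This is well defined up to locally bounded factors.

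\begin{thm}\label{approx}
Let $\varphi$ be Osgood-psh. Each point has a neighborhood $U$ with the following property. For every $p>0$ there are a nonzero coherent ideal $\fa$ on $U$ and a number $c>0$ such that $\varphi_p=c\log|\fa|^2$ satisfies
$$
\varphi\le\varphi_p+O(1)\ \text{ locally},\qquad e^{p(\varphi_p-\varphi)}\in L^1_{\loc}(U).
$$
\end{thm}

Throughout this section, $\Phi$ and $\rho$ are as in Lemma \ref{reg}, and $B=\{|z|<1/2\}$.

\subsection{The quasianalytic class of an Osgood gauge}

For $j\ge0$ put
$$
T_j=2^j,\qquad a_j=\frac{\rho(2T_j)}{T_j},\qquad R_j=\Bigl(a_j\sum_{i\le j}a_i^{-1}\Bigr)^{-1}.
$$
The sequence $a_j$ is nondecreasing, and $\sum a_j^{-1}=\infty$ by Osgood's condition. Thus $1=R_0\ge R_1\ge\cdots$, and the Abel--Dini theorem gives
\begin{equation}\label{radii}
\sum R_j=\infty,\qquad\sum a_jR_j^2<\infty.
\end{equation}
Since $\rho(t)=O(t^2)$, we also have $R_j\ge cT_j^{-2}$. Define
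$$
M_m=\max_{j\ge0}R_j^{-m}e^{1-\sqrt{T_j}}.
$$
This sequence is nondecreasing and logarithmically convex, and $M_0=1$. A maximizing index $j$ satisfies $2^{j/2}\le1+Cm(j+1)$, so $j\le3\log_2m$ for large $m$. Hence
$$
M_m/M_{m-1}\le1/R_{\lfloor3\log_2m\rfloor}\le Cm^6
$$
for large $m$. Now \eqref{DC} follows from $\sum R_j=\infty$ by Cauchy condensation. Let $\cQ$ be the resulting class. Let $\mathcal B\subset\cQ(B)$ be the Banach space with norm
$$
\|F\|_{\mathcal B}=\sup_{\alpha,\gamma}\,\sup_B\frac{|\partial^\alpha\db^\gamma F|}{(4n)^{|\alpha|+|\gamma|}\alpha!\,\gamma!\,M_{|\alpha|+|\gamma|}}.
$$

Consider the bounded convex domains
$$
\Omega_j=\{(z,\zeta)\in\C^{2n}:|z|<1,\ |\zeta-\bar z|<R_j\}.
$$
For $H$ holomorphic on $\Omega_j$, put $H^\Delta(z)=H(z,\bar z)$. We have $R_j^{-m}\le M_me^{\sqrt{T_j}}$ for all $m$. So Cauchy's estimates give, with $C$ independent of $j$,
\begin{equation}\label{cauchy}
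\|H^\Delta\|_{\mathcal B}\le Ce^{2\sqrt{T_j}}\|H\|_{L^2(\Omega_j)}.
\end{equation}

\subsection{Construction of quasianalytic functions}

Fix an integer $k\ge1$. Let $\cF_k$ be the set of $F\in\cQ(B)$ such that, for every multi-index $\gamma$,
\begin{equation}\label{growth}
\int_B|\db^\gamma F|^2e^{-k\Phi(\cdot,t)}=O(e^{99t})\qquad(t\to\infty).
\end{equation}
This family is $\db$-stable. It is essential that the exponent $99$ does not depend on $k$.

\begin{prop}\label{peak}
There is $c>0$ with the following property. For each $x\in B$ with $\varphi(x)>-\infty$, there is a nonzero $F\in\cF_k\cap\mathcal B$ such that
$$
|F(x)|^2\ge c\,e^{(k+1)\varphi(x)}\|F\|^2_{\mathcal B}.
$$
\end{prop}

\begin{proof}
For $b\ge0$ and $T>0$ put
$$
W_{b,T}(z)=\min_{0\le t\le T}\bigl(k\Phi(z,t)+bt\bigr)\le0,\qquad\|H\|^2_{j,b,T}=\int_{\Omega_j}|H|^2e^{-W_{b,T}}.
$$
For fixed $j$, these are equivalent norms on the Bergman space of $\Omega_j$. They increase with $T$, decrease with $b$, and dominate the $L^2$ norm. Put $e_j=k\rho(2T_j)R_j^2$. By \eqref{radii}, $\sum e_j/T_j<\infty$.

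Step 1. Passing from $T_j$ to $2T_j$.

Let $T=T_j$ and $d>0$, and put $b'=b+(12d+6e_j)/T$. We claim that every $H$ in the Bergman space of $\Omega_j$ can be written as $H=G+H'$, where
\begin{equation}\label{split}
\|G\|_{j,b,T/2}\le e^{-d}\|H\|_{j,b,T},\qquad\|H'\|_{j,b',2T}\le(1+2e^{-d})\|H\|_{j,b,T}.
\end{equation}
We drop the index $j$ from the norms.

The function $|\zeta-\bar z|^2$ differs from $|z|^2+|\zeta|^2$ by a pluriharmonic function. Apply (L2) on $\{0<\re\tau<\re\sigma<2T\}$, using Lemma \ref{reg}(1). We find that
$$
W_{b,\re\sigma}(z)+k\rho(2T)|\zeta-\bar z|^2
$$
is psh in $(z,\zeta,\sigma)$ for $0<\re\sigma<2T$. On $\Omega_j$ the second term lies between $0$ and $e_j$. By (L3) and continuity at $2T$, the dual norms of any continuous linear form $\ell$ satisfy
$$
\|\ell\|_{b,T}\le e^{e_j/2}\|\ell\|_{b,T/2}^{2/3}\|\ell\|_{b,2T}^{1/3}\le e^{e_j/2}\max\bigl(\theta\|\ell\|_{b,T/2},\ \theta^{-2}\|\ell\|_{b,2T}\bigr)
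$$
for every $\theta>0$. The maximum on the right is the norm dual to
$$
H\longmapsto\min_{H=G+H'}\bigl(\theta^{-1}\|G\|_{b,T/2}+\theta^2\|H'\|_{b,2T}\bigr).
$$
By the Hahn--Banach theorem, this minimum is at most $e^{e_j/2}\|H\|_{b,T}$. Take $\theta=e^{-d-e_j/2}$. We obtain the first inequality in \eqref{split}, together with
$$
\|H'\|_{b,2T}\le e^{2d+3e_j/2}\|H\|_{b,T}.
$$
Also $\|H'\|_{b,T/2}\le(1+e^{-d})\|H\|_{b,T}$. Separating the cases $t\le T/2$ and $t\ge T/2$ gives
$$
e^{-W_{b',2T}}\le e^{-W_{b,T/2}}+e^{-(b'-b)T/2}e^{-W_{b,2T}}.
$$
The second inequality in \eqref{split} follows, because $(b'-b)T/4=3d+3e_j/2$.

Step 2. Iteration.

We will choose $i_0$ large and independent of $x$. Let $i\ge i_0$ be the least index with $T_i\ge k|\varphi(x)|/2$. Apply (L1) on $\Omega_i$ with the weight $k\Phi(z,T_i)+k\rho(2T_i)|\zeta-\bar z|^2$. Since $\Phi\ge\varphi$ and $W_{0,T_i}=k\Phi(\cdot,T_i)$, we get a holomorphic function $H_i$ with
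$$
H_i(x,\bar x)=e^{k\varphi(x)/2},\qquad\|H_i\|_{i,0,T_i}\le Ce^{e_i/2}.
$$
Put $b_i=0$, $d_j=2\sqrt{T_iT_j}$ and $b_{j+1}=b_j+(12d_j+6e_j)/T_j$. If $i_0$ is large, then
$$
b_j\le\frac{24}{1-2^{-1/2}}+1<90\qquad\text{for all }j\ge i.
$$
Using Step 1, write successively $H_j=G_j+H_{j+1}$ on $\Omega_j$, and restrict $H_{j+1}$ to $\Omega_{j+1}$. The product $\prod(1+2e^{-d_j})$ is bounded independently of $i$. Therefore
\begin{equation}\label{iter}
\|H_j\|_{j,90,T_j}\le Ce^{e_i/2},\qquad\|G_j\|_{j,90,T_j/2}\le Ce^{e_i/2-d_j}.
\end{equation}
Recall that $e_i=o(T_i)$. For large $i_0$, \eqref{cauchy} gives
$$
\sum_{j\ge i}\|G_j^\Delta\|_{\mathcal B}\le Ce^{e_i/2}\sum_{j\ge i}e^{-2(\sqrt{T_i}-1)\sqrt{T_j}}\le\tfrac12e^{-T_i},
\qquad
\|H_i^\Delta\|_{\mathcal B}\le e^{T_i/(2k)}.
$$
Put $F=H_i^\Delta-\sum_{j\ge i}G_j^\Delta$. Then $|F(x)|\ge\frac12e^{k\varphi(x)/2}$. Since $T_i\le\max(T_{i_0},k|\varphi(x)|)$, we also have $\|F\|_{\mathcal B}\le Ce^{|\varphi(x)|/2}$. These two estimates give the required inequality.

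Step 3. We check that $F\in\cF_k$.

Cauchy's estimate in the variable $\zeta$ alone gives
$$
|\db^\gamma H^\Delta(z)|^2\le C_\gamma R_j^{-2n-2|\gamma|}\int_{|\zeta-\bar z|<R_j}|H(z,\zeta)|^2\,d\zeta.
$$
For each $j\ge i$ we have $F=H_j^\Delta-\sum_{l\ge j}G_l^\Delta$. Using \eqref{iter} and $R_l\ge cT_l^{-2}$, we obtain
$$
\int_B|\db^\gamma F|^2e^{-W_{90,T_j/2}}\le CT_j^{4n+4|\gamma|},
$$
where $C$ depends on $F$ and $\gamma$ but not on $j$. Given $t$, choose the least $j\ge i$ with $t\le T_j/2$. Then $W_{90,T_j/2}\le k\Phi(\cdot,t)+90t$, and \eqref{growth} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Apply Theorem \ref{stable} to $\cF_k$ at each point of $B$. On overlaps, the norms of the resulting maps $g$ are locally comparable. So the integral closures of the ideals they generate glue to a coherent ideal $\fa_k$ on $B$. Proposition \ref{peak} and the second inequality of Theorem \ref{stable} give, locally,
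\begin{equation}\label{upper}
(k+1)\varphi\le\log|\fa_k|^2+O(1).
\end{equation}

Let $F\in\cF_k$ and $\lambda>0$. For every $t\geq0$,
$$
\{\log|F|^2-k\varphi>\lambda\}\subset\{|F|^2e^{-k\Phi(\cdot,t)}>e^{\lambda-k}\}\cup\{\Phi(\cdot,t)-\varphi>1\}.
$$
By \eqref{growth} and Lemma \ref{reg}(3), this set has measure at most $C(e^{99t-\lambda}+e^{-t})$. Take $t=\lambda/100$, and use the first inequality of Theorem \ref{stable}. We get
\begin{equation}\label{lower}
\exp\bigl((\log|\fa_k|^2-k\varphi)/200\bigr)\in L^1_{\loc}(B).
\end{equation}

Let $U=\{|z|<1/4\}$. Small negative powers of $|\fa_1|$ are integrable on $U$. So the case $k=1$ shows that $e^{-c_0\varphi}\in L^1(U)$ for some $c_0>0$. By \eqref{lower} and the Cauchy--Schwarz inequality,
$$
\exp\bigl(c_1(\log|\fa_k|^2-(k+1)\varphi)\bigr)\in L^1_{\loc}(U),\qquad c_1=\min(1/400,\,c_0/2).
$$
Choose $k$ with $c_1(k+1)\ge p$, and put $\varphi_p=(k+1)^{-1}\log|\fa_k|^2$. Together with \eqref{upper}, this proves the theorem.
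\end{proof}

\section{Coherence of $E_+(h)$}

\subsection{Lelong numbers}

Let $a=(a_1,\dots,a_n)$ be positive integers, and put $P(x,\epsilon)=\{|z_i-x_i|<\epsilon^{a_i}\text{ for all }i\}$. For an Osgood-psh function $\psi$, define
$$
\nu^a(\psi,x)=\liminf_{\epsilon\to0}\frac{\sup_{P(x,\epsilon)}\psi}{\log\epsilon^2}.
$$
For $a=(1,\dots,1)$ this is the Lelong number. Let $\psi_p=c\log|\fa|^2$ be given by Theorem \ref{approx}. Then $\nu^a(\psi_p,x)$ is $c$ times the weighted order of $\fa$ at $x$.

\begin{lem}\label{lelong}
We have $\nu^a(\psi_p,x)\le\nu^a(\psi,x)\le\nu^a(\psi_p,x)+|a|/p$. Consequently, the upper level sets of $\nu^a(\psi,\cdot)$ are analytic.
\end{lem}

\begin{proof}
The first inequality follows from $\psi\le\psi_p+O(1)$. For the second, rescale $P=P(x,\epsilon)$ to the unit polydisc. This gives the left inequality in
$$
c\,\epsilon^{2|a|+2p\nu^a(\psi_p,x)}\le\int_Pe^{p\psi_p}\le C\exp\bigl(p\sup\nolimits_P\psi\bigr).
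$$
The right inequality holds because $e^{p(\psi_p-\psi)}$ is integrable. Finally, $\{\nu^a(\psi,\cdot)\ge b\}$ is the intersection over $p$ of the analytic sets $\{\nu^a(\psi_p,\cdot)\ge b-|a|/p\}$.
\end{proof}

Let $D=\{w=0\}$ be a connected smooth hypersurface, in coordinates $(y,w)$. Give $w$ the weight $1$ and the variables $y$ any common weight $N$. Then $\nu_D(\psi_p):=c\operatorname{ord}_D\fa$ is the minimum of $\nu^a(\psi_p,\cdot)$ on $D$. By Lemma \ref{lelong},
\begin{equation}\label{generic}
\nu_D(\psi):=\lim_{p\to\infty}\nu_D(\psi_p)=\inf_{x\in D}\nu^a(\psi,x).
\end{equation}
So $\nu_D(\psi)$ depends neither on the approximations nor on the coordinates. It is unchanged when we shrink the open set.

We need two properties of this number. First, let $D_i=\{w_i=0\}$ be coordinate hyperplanes. Since $\psi\le\psi_p+O(1)$, for every $\eta>0$ we have locally
\begin{equation}\label{mono}
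\psi\le\sum_i(\nu_{D_i}(\psi)-\eta)\log|w_i|^2+O(1).
\end{equation}
Second, for $q>0$ and $e\in\mathbb R$,
\begin{equation}\label{nec}
e^{q\psi}|w|^{2(e-1)}\text{ is integrable near a point of }D\ \Longrightarrow\ q\nu_D(\psi)+e\ge0.
\end{equation}
Indeed, by H\"older's inequality, $(e^{q\psi_p}|w|^{2(e-1)})^{p/(p+q)}$ is then integrable. Hence $q\nu_D(\psi_p)+e>-q/p$, and we let $p\to\infty$.

\subsection{Proof of the first assertion of Theorem \ref{general}}

We work on a small ball $U$ with $E$ trivial, and we use the notation of \eqref{cramer}. Let $\mu\colon Y\to U$ be a modification with $Y$ smooth. For a local section $s$ of $\mu^*E$, we again write $\psi_s=\log|s|^2_{\mu^*G^\sharp}$. If $s\neq0$, this function is Osgood-psh by Lemmas \ref{wedge} and \ref{remove}. We put $\nu_D(\psi_0)=\infty$.

\begin{lem}\label{divisor}
Let $D\subset Y$ be a smooth hypersurface and let $b\in\mathbb R$. The local sections $s$ with $\nu_D(\psi_s)\ge b$ form a coherent subsheaf $\mathcal S(D,b)$ of $\mu^*E$.
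\end{lem}

\begin{proof}
Take coordinates $(y,w)$ with $D=\{w=0\}$, and a positive integer $N>b$. For $v=(v_0,\dots,v_{N-1})\in\C^{rN}$ put
$$
\Psi(y,w,v)=\log\Bigl|\sum_{i<N}v_iw^i\Bigr|^2_{\mu^*G^\sharp(y,w)}.
$$
This function is Osgood-psh. Give $y$ and $v$ the weight $N$, and $w$ the weight $1$. By Lemma \ref{lelong}, the set
$$
\Sigma=\{(y,v):\nu^a(\Psi,(y,0,v))\ge b\}\subset D\times\C^{rN}
$$
is analytic.

Since $G^\sharp$ is bounded and $N>b$, errors of size $O(\epsilon^N)$ do not affect this condition. So $(y,v)\in\Sigma$ if and only if, for every $\eta>0$, the essential supremum of $|\sum v_iw^i|_{\mu^*G^\sharp(y',w)}$ over $\{|y'-y|<\epsilon^N,\ |w|<\epsilon\}$ is $O(\epsilon^{b-\eta})$. In particular, the fibers $\Sigma_y$ are linear subspaces. For the same reason, and by \eqref{generic}, a section $s=\sum_{i<N}v_i(y)w^i+O(w^N)$ lies in $\mathcal S(D,b)$ if and only if $v(y)\in\Sigma_y$ for all $y$.

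Thus $\mathcal S(D,b)$ is a submodule containing $w^N\mu^*E$, and the quotient is the sheaf of holomorphic sections of $\Sigma$. It suffices to show that this quotient is coherent over $\cO_D$.

Let $\pi\colon\mathbb P(\Sigma)\to D$ be the projection. The sheaf $\mathcal K$ of holomorphic linear forms vanishing on $\Sigma$ is the kernel of $(\cO_D^{rN})^*\to\pi_*\cO(1)$. So it is coherent by Grauert's theorem. The dimension of $\Sigma_y$ is constant on a dense open set $D_0$. On $D_0$, the map $y\mapsto\Sigma_y$ into the Grassmannian is continuous and has analytic graph, so it is holomorphic. Hence $\Sigma|_{D_0}$ is a subbundle with annihilator $\mathcal K$. Since $\Sigma$ is closed, its holomorphic sections are exactly the holomorphic maps annihilated by $\mathcal K$. They form a coherent sheaf.
\end{proof}

Shrink $U$ so that Theorem \ref{approx} holds for $\varphi=\log\det G$ on a neighborhood of $\overline U$. Fix $q>1$, and choose $p$ with $1/p+1/q<1$. Let $\mu\colon Y\to U$ be a log resolution of the ideal defining $\varphi_p$. Let $D_i=\{w_i=0\}$ be the components of the resulting simple normal crossing divisor. Locally we have
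$$
\varphi_p\circ\mu=\sum b_i\log|w_i|^2+O(1),\qquad\log|\operatorname{Jac}\mu|^2=\sum(A_i-1)\log|w_i|^2+O(1),
$$
with $A_i\ge1$. By Lemma \ref{divisor} and Grauert's theorem, the sheaf
$$
\mathcal C_q=\mu_*\Bigl(\bigcap_i\mathcal S(D_i,\,b_i-A_i/q)\Bigr)\subset\cO(E)
$$
is coherent.

Suppose that $|s|_h^2\in L^q_{\loc}$. Since $\varphi\le\varphi_p+O(1)$, the function $e^{q(\psi_s-\varphi_p)}$ is locally integrable. Applying \eqref{nec} at a general point of each $D_i$ gives $s\in\mathcal C_q$.

Conversely, let $s\in\mathcal C_q$. By \eqref{mono} on $Y$, we have $e^{\psi_s-\varphi_p}\in L^{q'}_{\loc}$ for every $q'<q$. Since $e^{\varphi_p-\varphi}\in L^p_{\loc}$, H\"older's inequality gives $s\in E_+(h)$.

Therefore $E_+(h)=\sum_{q>1}\mathcal C_q$ on $U$. By the strong Noetherian property of coherent sheaves, this sum is locally finite. Hence $E_+(h)$ is coherent. \qed

\section{Coherence of $E(h)$}

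We first prove $E(h)=E_+(h)$ in the case where the two sheaves could differ only at one point. The last step of the proof is a version of the cut-off argument of Guan and Zhou \cite{GZ2}. For strong openness of Nakano semipositive metrics, see \cite{LXYZ}.

\begin{lem}\label{isolated}
Let $h$ be a singular metric on a trivial bundle over a ball $U$ centered at $0\in\C^n$. Let $g\not\equiv0$ be holomorphic with $g(0)=0$, and let $s$ be a holomorphic section. Suppose that the following hold.
\begin{enumerate}
\item Condition {\rm(N)} holds on $U$ with $Z=\{g=0\}$.
\item $h\le|g|^{-N}H\cdot\Id$ for some $N$ and some $H\in L^{4n}(U)$.
\item $|s|_h^2\in L^1(U)$, and $|z|^N|s|_h^2\in L^q(U)$ for some $q>1$.
\end{enumerate}
Then $s\in E_+(h)_0$.
\end{lem}

\begin{proof}
Step 1. Localization on a resolution.

Choose $m$ so large that $|g|^{-N/m}\in L^p$ near $0$ for some $p$ with $1/p+1/q<1$. Let $\mathfrak m$ be the ideal of the origin. Let $\mu$ be a log resolution of $(g)$, $\mathfrak m$ and $(g)+\mathfrak m^m$ that is an isomorphism over $\{g\ne0\}$. It suffices to show that, near each $y\in\mu^{-1}(0)$, some power $(|s|_h^2)^{q'}$ with $q'>1$ is integrable for the pulled-back measure.

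Near $y$, either $|g\circ\mu|\le C|\mu|^m$ or $|\mu|^m\le C|g\circ\mu|$. In the first case $|z|^{-N}\le C|g|^{-N/m}$, and we conclude by (3) and H\"older's inequality. So we assume the second case.

Choose a small coordinate ball $V=\{|w|<1\}$ centered at $y$, on which $|\mu|<1$. On $V$,
$$
D:=\{g\circ\mu=0\}=\mu^{-1}(0)=\{w_1\cdots w_l=0\}.
$$
Put $\delta=\dist(\cdot,D\cup\partial V)$ and $\psi=\log|\mu|^2$. Let $\sigma=\mu^*(s\,dz)$, where $dz=dz_1\wedge\dots\wedge dz_n$. We omit $\mu^*$ from the notation for $h$, $h_\nu$ and $f_\nu$. It is enough to prove that
\begin{equation}\label{goal}
|\sigma|_h^2e^{-\epsilon\psi}\text{ is integrable near }y\text{ for some }\epsilon>0.
\end{equation}
Indeed, H\"older's inequality between \eqref{goal} and (3) then gives the required power.

The metrics $h_\nu$ are smooth on $V\setminus D$. By (1), (2) and the change of variables formula,
$$
c\,\Id\le h_\nu\le\delta^{-M}H'\,\Id
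$$
for some $M$ and some $H'\in L^{4n}(V)$. The sequence $f_\nu$ is bounded in every $L^p(V)$.

Step 2. An a priori estimate.

Let $\beta=\ddb|w|^2$ and $\beta_0=\mu^*\ddb|z|^2\le C\beta$. Put $\psi_0=|\mu|-(1-|w|^2)^{1/2}$. We have $\ddb|\mu|\ge\beta_0/(4|\mu|)$ and $|\mu|\le C\dist(\cdot,D)$. Hence
$$
\ddb\psi_0\ge c(\delta^{-1/2}\beta_0+\beta).
$$
For $L\ge1$ and $0<\epsilon\le1$, put $\Psi=L\psi_0+\epsilon\psi+e^{\epsilon\psi}$. Then $|d\Psi|\le CL/\delta$. In the sense of Nakano, the curvature of $h_\nu e^{-\Psi}$ is at least
$$
\bigl((cL-f_\nu')\beta+\epsilon^2e^{\epsilon\psi}\sqrt{-1}\,\partial\psi\wedge\db\psi\bigr)\otimes\Id,
\qquad f_\nu'=Cf_\nu\mathbf 1_{\{f_\nu>cL\delta^{-1/2}\}}.
$$
For every $M'\ge2$ we have $\delta^{-M'}f_\nu'\le C_{M'}L^{-4}f_\nu^{1+2M'}$. Therefore
\begin{equation}\label{small}
\|\delta^{-M'}f_\nu'\|_{L^{4n}(V)}\le C_{M'}L^{-4},
\end{equation}
uniformly in $\nu$.

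The K\"ahler form
$$
\omega'=\beta-\ddb\Bigl(\log(1-|w|^2)+\sum_{i\le l}\log(1-\log|w_i|^2)\Bigr)
$$
is complete on $V\setminus D$, and $\beta\le\omega'\le C\delta^{-2}\beta$. Let $\alpha$ be a smooth $E$-valued $(n,1)$-form with compact support in $V\setminus D$. Write $\alpha=\omega'\wedge\gamma$. We identify the $(n-1,0)$-form $\gamma$ with an $E$-valued vector field by means of $dw$.

Let $Q(\alpha)=\|\db\alpha\|^2+\|\db^*\alpha\|^2$, computed with $\omega'$ and $h_\nu e^{-\Psi}$. By the Bochner--Kodaira--Nakano identity \cite[Chapter VII]{Dem}, $Q(\alpha)$ is the sum of $\|\db\gamma\|^2$ and the integral of the Nakano curvature form evaluated on $\gamma$. The latter expression does not involve $\omega'$. Using Euclidean norms on the base, we obtain
\begin{equation}\label{BKN}
Q(\alpha)\ge\int\Bigl(c\delta^2|\db\gamma|^2_{h_\nu}+(cL-f_\nu')|\gamma|^2_{h_\nu}+\epsilon^2e^{\epsilon\psi}|\partial\psi(\gamma)|^2_{h_\nu}\Bigr)e^{-\Psi}.
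\end{equation}

To absorb $f'_\nu$, put $\kappa=w_1\cdots w_l(1-|w|^2)$ and $\gamma'=\kappa e^{-\Psi/2}\gamma$. Note that $c\delta^{l+1}\le|\kappa|\le C\delta$. Since $\gamma'$ has compact support, Sobolev's inequality gives
$$
\|\gamma'\|^2_{L^{4n/(2n-1)}}\le C\|\db\gamma'\|_{L^2}^2\le CL^2\int\bigl(|\gamma|^2_{h_\nu}+\delta^2|\db\gamma|^2_{h_\nu}\bigr)e^{-\Psi}.
$$
By H\"older's inequality and \eqref{small},
$$
\int f_\nu'|\gamma|^2_{h_\nu}e^{-\Psi}\le C\int f'_\nu\delta^{-M-2l-2}H'|\gamma'|^2\le CL^{-4}\|\gamma'\|^2_{L^{4n/(2n-1)}}.
$$
So we can fix a large $L$, independent of $\nu$ and $\epsilon$, such that \eqref{BKN} implies
\begin{equation}\label{apriori}
Q(\alpha)\ge\int\epsilon^2e^{\epsilon\psi}|\partial\psi(\gamma)|^2_{h_\nu}e^{-\Psi}.
\end{equation}

Step 3. Proof of \eqref{goal}.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,-2]$ and equal to $0$ on $[-1,\infty)$. Put $\eta=\db(\chi(\epsilon\psi)\sigma)$. By \eqref{apriori} and the Cauchy--Schwarz inequality,
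$$
|\langle\eta,\alpha\rangle|^2\le CA_\epsilon Q(\alpha),\qquad A_\epsilon=\int_{V\cap\{\epsilon\psi\le-1\}}|\sigma|_h^2.
$$
Since $\omega'$ is complete, the usual duality argument \cite[Chapter VIII]{Dem} solves $\db v=\eta$ on $V\setminus D$, with $\int|v|^2_{h_\nu}e^{-\Psi}\le CA_\epsilon$. Take a weak limit as $\nu\to\infty$, and use monotone convergence. We get a solution $v_\epsilon$ with
$$
\int_V|v_\epsilon|_h^2e^{-\epsilon\psi}\le CA_\epsilon.
$$

By (3), $A_\epsilon\to0$ as $\epsilon\to0$. Hence the forms $F_\epsilon=\chi(\epsilon\psi)\sigma-v_\epsilon$ are holomorphic on $V\setminus D$ and tend to $0$ in $L^2$. They extend across $D$ and tend to $0$ locally uniformly on $V$. Moreover
$$
\sigma-F_\epsilon=(1-\chi(\epsilon\psi))\sigma+v_\epsilon
$$
is square integrable for $he^{-\epsilon\psi}$. The germs at $y$ that satisfy \eqref{goal} form a submodule of a finite free $\cO_y$-module. Such a submodule is closed under locally uniform convergence, so it contains $\sigma$.
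\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{general}]
In rank one, write $h=e^{-\varphi}$. Then (N) holds with $Z=\emptyset$, $h_\nu=e^{-\Phi(\cdot,\nu)}$, and $f_\nu$ a mollification of a multiple of $f$. So we may assume (N).

Let $s\ne0$ be a section of $E(h)$ on a small ball. Let $Y$ be the set of points at which $s\notin E_+(h)$. It is analytic, because $E_+(h)$ is coherent. By \eqref{cramer} and Theorem \ref{approx} with $p=4n$, we have $h\le|g|^{-N}H\cdot\Id$ for some nonzero holomorphic function $g$ and some $H\in L^{4n}$. In particular $Y\subset\{g=0\}$. We may also assume that $Z\subset\{g=0\}$.

Suppose that $Y\ne\emptyset$. Near a regular point of $Y$, choose a small product of balls $U$ with coordinates $(z',z'')$ such that $Y=\{z'=0\}$. By the Nullstellensatz, after enlarging $N$, we have $|z'|^N|s|_h^2\in L^q(U)$ for some $q>1$. Let $U_y$ denote the slice $\{z''=y\}$.

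By Fubini's theorem, the hypotheses of Lemma \ref{isolated} hold on almost every $U_y$, after passing to a subsequence of $(h_\nu)$ that depends on $y$. To find this subsequence, put $C_p=1+\sup_\nu\int_Uf_\nu^p$ and apply Fatou's lemma to $\sum_{p\ge1}2^{-p}C_p^{-1}\int_{U_y}f_\nu^p$. It follows that
\begin{equation}\label{slice}
s|_{U_y}\text{ lies in }E_+(h|_{U_y})\text{ at }z'=0\text{ for almost every }y.
\end{equation}

Now let $u=\psi_s-\varphi=\log|s|^2_h$. Fix $q_1\in(1,q)$, and take $p$ so large that $1/q+2/p<1/q_1<1-2/p$. Let $u_p$ be the difference of the approximations of $\psi_s$ and $\varphi$ given by Theorem \ref{approx}. Then $e^{p|u-u_p|/2}$ is locally integrable. By H\"older's inequality, $e^{q_1u_p}$ is locally integrable outside $Y$, and it is not integrable near any point of $Y$.

Take a log resolution of the ideals defining $u_p$. The pulled-back density is not integrable along some components of the divisor, and the images of these components cover $Y$. So one of them, say $D$, is mapped onto $Y$. Over almost every $y$, there is a point of $D$ that lies on no other component and at which $D\to Y$ is a submersion. Hence, for almost every $y$, the function $e^{q_1u_p}$ is not integrable on $U_y$ near $z'=0$.

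On the other hand, $e^{p|u-u_p|/2}$ is locally integrable on almost every slice. So for almost every $y$, the function $e^{q_2u}$ is not integrable on $U_y$ near $z'=0$, where $1/q_2=1/q_1-2/p$. Letting $q_1\to1$ and $p\to\infty$ along a sequence, we contradict \eqref{slice}. Thus $Y=\emptyset$, and $E(h)=E_+(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is local. Choose a nonzero holomorphic function $g$ vanishing on $Z$. By (2), for a large integer $N$ the metric $h'=|g|^{-2N}h$ is bounded below by a smooth metric. It has the same curvature as $h$ on $\{g\ne0\}$. A lower bound in the sense of Nakano implies the same bound in the sense of Griffiths. So Lemma \ref{remove} shows that $h'$ has Griffiths curvature at least $-f\omega$ across $\{g=0\}$.

Condition (N) holds with $h_\nu=h'$ and $f_\nu=f$. Hence $E(h')$ is coherent by Theorem \ref{general}. Finally, $E(h)$ is the kernel of the morphism $\cO(E)\to\cO(E)/E(h')$ given by $s\mapsto g^Ns$. So $E(h)$ is coherent.
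\end{proof}

\section{Applications and examples}

\subsection{Multiplier ideals and Lelong numbers}

\begin{proof}[Proof of Corollary \ref{scalar}]
Apply Theorem \ref{general} to $h=e^{-\varphi}$. It shows that $\mathcal I(\varphi)$ is coherent, and that each germ $a$ of $\mathcal I(\varphi)$ satisfies $|a|^2e^{-\varphi}\in L^q_{\loc}$ for some $q>1$. We saw in the proof of Theorem \ref{approx} that a small power of $e^{-\varphi}$ is locally integrable. H\"older's inequality then gives $a\in\mathcal I((1+\epsilon)\varphi)$ for small $\epsilon$. The reverse inclusion holds because $\varphi$ is locally bounded above. The assertion on Lelong numbers is Lemma \ref{lelong}.
\end{proof}

The corollary cannot be reduced to the psh case by a bounded change of the weight.

\begin{exa}
On $\{|z|<1,\ |w|<1/2\}\subset\C^2$, put $t=-\log|w|^2$ and $\varphi=-(2+\re z)\sqrt t$. A direct computation gives $\ddb\varphi\ge-C\sqrt t\,\beta$ outside $\{w=0\}$. So $\varphi$ is Osgood-psh.

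Suppose that $\varphi$ differs by a bounded function from a psh function near a point of $\{w=0\}$. Averaging over $\arg w$ gives a psh function $u(z,t)=\varphi(z,t)+O(1)$. Then $\varphi=\lim_{\lambda\to\infty}\lambda^{-1/2}u(z,\lambda t)$ is psh. This is impossible, because $\varphi_{z\bar z}=0$ while $\varphi_{z\bar w}\ne0$.
\end{exa}

\subsection{Necessity of Osgood's condition}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $X=\{|z|<1/2,\ |w|<1\}$, $\omega=\beta$ and $t=-\log|w|^2$. Since $1/\rho$ is monotone and integrable, there is a smooth function $\gamma$ on $[0,\infty)$ with
$$
\gamma''(t)\ge\frac1{4\rho(1+t/2)},\qquad\lim_{t\to\infty}\gamma'(t)=0.
$$
Then $\gamma$ is decreasing and $\gamma(t)=o(t)$. Put
$$
\varphi=-(1+\re z)\,t+\gamma(t),\qquad h=e^{-\varphi}.
$$
The metric $h$ is smooth outside $\{w=0\}$, and $h\ge e^{-\gamma(0)}$. In the coordinates $(z,-\log w)$, the Levi form of $\varphi$ on a vector $(a,b)$ is
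$$
\gamma''|b|^2-\re(a\bar b)\ \ge\ -\frac{|a|^2}{4\gamma''}\ \ge\ -\rho\bigl(1+\log(1/|w|)\bigr)|a|^2.
$$
This is the required curvature bound.

As $w\to0$ we have $h=|w|^{-2(1+\re z)+o(1)}$. So $h$ is integrable near $(z,0)$ if and only if $\re z<0$. The support of $\cO_X/E(h)$ is therefore $\{w=0,\ \re z\ge0\}$. This set is not analytic, so $E(h)$ is not coherent.
\end{proof}

In this example $E_+(h)$ is not coherent either, and the Lelong number of $\varphi$ at $(z,0)$ is $1+\re z$. Thus Osgood's condition is also necessary for the first assertion of Theorem \ref{general}, and for the extension of Siu's theorem.

\begin{rem}
In rank at least two, we have not proved that $E(h)=E_+(h)$ under the Griffiths bound alone. The Nakano condition (N) enters only through Lemma \ref{isolated}. We ask whether it can be removed. A positive answer, combined with Theorem \ref{general}, would give Inayama's conjecture together with its extension to all Osgood lower bounds.
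\end{rem}

\begin{thebibliography}{LXYZ}
\bibitem[Zou]{Zou} Y. Zou, On the coherence of the $L^2$ subsheaf for a singular Hermitian metric whose determinant has analytic singularities.
\end{thebibliography}

\end{document}
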